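\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[a4paper,left=2cm,right=2cm,top=3cm,bottom=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\DeclareMathOperator*{\essup}{ess\,sup}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\vth}{\vartheta}
\newcommand{\htet}{\hat{\vartheta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dert}{\partial_t}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\tens}{\boldsymbol{\mathcal{S}}}
\newcommand{\dens}{\boldsymbol{\mathcal{D}}}
\newcommand{\wens}{\boldsymbol{\mathcal{W}}}
\newcommand{\vens}{\boldsymbol{\mathcal{V}}}
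\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}

\title[Time continuity for shear-thinning heat-conducting fluids]{Time continuity of the temperature for the planar shear-thinning Navier--Stokes--Fourier system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider planar flows of an incompressible heat-conducting fluid whose stress depends on the temperature and has power-law index $p$. For $p\ge2$, Bul\'{\i}\v{c}ek, Kaplick\'y and Wintrov\'a constructed global weak solutions that satisfy the balances of internal energy and entropy as equalities and have a temperature continuous in time in $L^1$. We obtain these properties below the critical exponent $p=2$: for $p>3/2$ in Lipschitz domains with Dirichlet boundary conditions, and for every $p>1$ in the periodic setting. The initial data have finite energy and arbitrary size. We assume more regularity of the stress law and of the force, and a mild condition on the conductivity at infinity, but no smallness. Power-law and Carreau fluids with Arrhenius coefficients are included.

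The main step is an interior bound for the enstrophy and for the Fisher information of the temperature. It holds because, for $p<2$, a large shear persists long enough to raise the temperature by a logarithmically large factor.
\end{abstract}

\maketitle

\section{Introduction}

We study the system
\begin{align}
\dert\bu+\diver(\bu\otimes\bu)-\diver\tens+\nabla\pi&=\bff,\qquad \diver\bu=0,\label{i1}\\
\dert\vth+\diver(\vth\bu)-\diver(\kappa(\vth)\nabla\vth)&=\tens:D\bu,\label{i2}\\
\dert\eta+\diver(\eta\bu)-\diver(\kappa(\vth)\nabla\eta)&=\frac{\tens:D\bu}{\vth}+\kappa(\vth)|\nabla\eta|^2\label{i3}
\end{align}
in $Q:=(0,T)\times\Omega$, with $\bu(0)=\bu_0$ and $\vth(0)=\vth_0$. The unknowns are the velocity $\bu$, the pressure $\pi$ and the temperature $\vth$. Further, $\eta=\log\vth$ is the entropy, $D\bu$ the symmetric velocity gradient, $\tens$ the viscous stress and $\kappa$ the heat conductivity. Two settings are treated together:
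\begin{itemize}
\item[(D)] $\Omega\subset\rr^2$ is a bounded Lipschitz domain, $\bu=\boldsymbol0$ and $\vth=\htet$ on $(0,T)\times\partial\Omega$, and $3/2<p<2$;
\item[(P)] $\Omega$ is the flat torus $\mathbb T^2$, and $1<p<2$.
\end{itemize}
Here $p$ is the power-law index of the stress. The Dirichlet problem with $p\ge2$ was solved in \cite{BKW}. There the velocity can be used as a test function in \eqref{i1}, which makes the dissipation $\tens:D\bu$ weakly compact in $L^1$. For $p<2$ this argument is lost, and the dissipation of approximate solutions might concentrate. That would add a measure to \eqref{i2} and allow the temperature to jump in time. We show that neither happens.

\subsection{Constitutive relations}
Let $\mu>0$ be the lower bound for the temperature fixed in \eqref{data} below. We take $\tens=\tens^*(\vth,D\bu)$, where $\tens^*:(0,\infty)\times\rr^{2\times2}_{sym}\to\rr^{2\times2}_{sym}$ is continuous, vanishes for $\dens=\boldsymbol0$ and is of class $C^1$ where $\dens\ne\boldsymbol0$. For some $\underline\nu,\overline\nu>0$, all $\vth\ge\mu$ and all symmetric $\dens\neq\boldsymbol0$ and $\wens$, we require
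\begin{equation}\label{tensor}
\partial_{\dens}\tens^*\,\wens:\wens\ge\underline\nu(1+|\dens|)^{p-2}|\wens|^2,\qquad
|\partial_{\dens}\tens^*|\le\overline\nu|\dens|^{p-2},\qquad
\vth|\partial_\vth\tens^*|\le\overline\nu(1+|\dens|)^{p-1}.
\end{equation}
In particular $\tens^*$ is monotone, $\tens^*:\dens\ge\underline\nu(1+|\dens|)^{p-2}|\dens|^2$ and $|\tens^*|\le C|\dens|^{p-1}$. The model case is
\[
\tens^*(\vth,\dens)=\nu_1(\vth)\big(\nu_0+\nu_2(\vth)|\dens|^2\big)^{\frac{p-2}2}\dens,\qquad \nu_0\ge0,\quad \nu_i(\vth)=a_ie^{b_i/\vth},
\]
with arbitrary $a_i>0$ and $b_i\in\rr$. The conductivity $\kappa$ is continuous and satisfies
\begin{equation}\label{kap}
0<\underline\kappa\le\kappa\le\overline\kappa<\infty,\qquad \liminf_{s\to\infty}\frac{s\kappa(s)}{K(s)}>\frac12,\qquad\text{where } K(s):=\int_0^s\kappa .
\end{equation}
The second condition holds if $\kappa$ has a limit at infinity, and more generally if $\limsup_{s\to\infty}\kappa<2\liminf_{s\to\infty}\kappa$.

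\subsection{Notation}
The spaces $L^2_{0,\diver}$ and $W^{1,q}_{0,\diver}$ are the closures of the smooth compactly supported solenoidal fields. In case (P) the subscript $0$ imposes no restriction, and $U\Subset\Omega$ allows $U=\Omega$. The subscript ``loc'' refers to compact subsets of $(0,T]\times\Omega$. We omit the Lebesgue measure in integrals and write
\[
\nabla^\perp:=(-\partial_2,\partial_1),\qquad \omega:=\curl\bu=\nabla^\perp\cdot\bu,\qquad \Lambda:=(1+|D\bu|^2)^{1/2},\qquad \Theta:=K(\vth).
\]
Recall that $\Delta\bu=\nabla^\perp\omega$ and $|\nabla^2\bu|\le C|\nabla D\bu|$. The truncation at the levels $\pm k$ is denoted by $\cT_k$.

Besides classical linear parabolic theory \cite{LSU,Kr}, we use the Gaussian bounds of Qian and Xi \cite[Theorem~2.1 and Section~5]{QX}. Let $\tilde\kappa:(0,T)\times\rr^2\to[\underline\kappa,\overline\kappa]$ be measurable, and let $\bb\in L^\infty(0,T;L^2\cap L^q(\rr^2))$, $q>2$, be solenoidal. The fundamental solution $\Gamma$ of $\dert+\bb\cdot\nabla-\diver(\tilde\kappa\nabla\,\cdot\,)$ has integral one in each spatial variable, and
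\begin{equation}\label{gauss}
\frac{1}{C(t-\tau)}e^{-\frac{C|x-y|^2}{t-\tau}}\le\Gamma(t,x;\tau,y)\le\frac{C}{t-\tau}e^{-\frac{|x-y|^2}{C(t-\tau)}},
\end{equation}
where $C$ depends only on $\underline\kappa$, $\overline\kappa$ and $\|\bb\|_{L^\infty(L^2)}$. In \cite{QX} the constant depends on the $BMO$ norm of the stream function, which in the plane is bounded by $C\|\bb\|_2$.

\subsection{Assumptions on data}
We assume
\begin{equation}\label{data}
\bff\in L^{p'}(Q),\qquad \bu_0\in L^2_{0,\diver},\qquad \vth_0\in L^1(\Omega),\qquad \htet\in W^{1,2}(\Omega)\cap L^\infty(\Omega),\qquad \vth_0,\htet\ge\mu>0 .
\end{equation}
In case (P) we put $\htet:=\mu$.

\subsection{Main results}

\begin{thm}[Existence of a solution with continuous temperature]\label{main}
Consider case {\rm(D)} or {\rm(P)}, and assume \eqref{tensor}, \eqref{kap} and \eqref{data}. Then there exist $\bu$ and $\vth\ge\mu$ such that, with $\tens=\tens^*(\vth,D\bu)$ and $\eta=\log\vth$,
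\begin{gather*}
\bu\in C_{\rm weak}([0,T];L^2_{0,\diver})\cap L^p(0,T;W^{1,p}_{0,\diver}),\qquad \tens\in L^{p'}(Q),\\
\vth\in C([0,T];L^1(\Omega))\cap L^r(Q),\qquad \vth^\alpha\in L^2(0,T;W^{1,2}(\Omega)),\qquad \vth-\htet\in L^s(0,T;W^{1,s}_0(\Omega)),\\
\eta\in L^2(0,T;W^{1,2}(\Omega))\cap C([0,T];L^q(\Omega))
\end{gather*}
for all $r\in[1,2)$, $\alpha\in[0,1/2)$, $s\in[1,4/3)$ and $q\in[1,\infty)$. Moreover, $\|\bu(t)-\bu_0\|_2+\|\vth(t)-\vth_0\|_1\to0$ as $t\to0_+$, and the following statements hold.

\noindent\emph{Momentum equation:} for all solenoidal $\bw\in C_0^\infty((-\infty,T)\times\Omega;\rr^2)$,
\begin{equation}\label{me}
\int_Q-\bu\cdot\dert\bw+(\tens-\bu\otimes\bu):D\bw=\int_Q\bff\cdot\bw+\int_\Omega\bu_0\cdot\bw(0).
\end{equation}
\emph{Internal energy and entropy equalities:} for all $\varphi\in C_0^\infty((-\infty,T)\times\Omega)$,
\begin{align}
\int_Q-\vth\dert\varphi+(\kappa(\vth)\nabla\vth-\vth\bu)\cdot\nabla\varphi&=\int_Q\tens:D\bu\,\varphi+\int_\Omega\vth_0\varphi(0),\label{ieb}\\
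\int_Q-\eta\dert\varphi+(\kappa(\vth)\nabla\eta-\eta\bu)\cdot\nabla\varphi&=\int_Q\Big(\frac{\tens:D\bu}{\vth}+\kappa(\vth)|\nabla\eta|^2\Big)\varphi+\int_\Omega\varphi(0)\log\vth_0.\label{ee}
\end{align}
\emph{Regularity:} $\vth$ is locally H\"older continuous in $(0,T]\times\Omega$, and for all $t_0\in(0,T)$ and $U\Subset\Omega$,
\[
\bu\in C([0,T];L^2(U)),\qquad \nabla\bu,\nabla\sqrt\vth\in L^\infty(t_0,T;L^2(U)),\qquad \Lambda^{\frac{p-2}2}\nabla^2\bu\in L^2((t_0,T)\times U).
\]
\emph{Total energy:} in case {\rm(P)}, for all $t\in[0,T]$,
\begin{equation}\label{te}
\int_\Omega\Big(\frac{|\bu(t)|^2}2+\vth(t)\Big)=\int_\Omega\Big(\frac{|\bu_0|^2}2+\vth_0\Big)+\int_0^t\!\!\int_\Omega\bff\cdot\bu .
\end{equation}
\end{thm}

The second result is the a priori estimate behind Theorem~\ref{main}. So that it applies to approximations, we state it for the system
\begin{equation}\label{sys}
\begin{aligned}
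\dert\bu+\bb\cdot\nabla\bu-\eps\Delta\bu-\diver\tens+\nabla\pi&=\bff,&\qquad \diver\bu&=0,&\qquad \bb&=\lambda(t)\bu,\\
\dert\vth+\bb\cdot\nabla\vth-\diver(\kappa(\vth)\nabla\vth)&=\tens:D\bu,&\tens&=\tens^*(\vth,D\bu),
\end{aligned}
\end{equation}
where $\eps\in[0,1]$ and $\lambda:(0,T)\to[0,1]$ is measurable. Fix $t_0\in(0,T)$. For $s\in[0,1]$, let $\Omega_s$ be either the disc $B_{(1+s)R}(x_0)$ or the whole torus, and put
\[
Q_s:=\big((1-s/2)t_0,\,T\big)\times\Omega_s .
\]

\begin{thm}[Interior estimate]\label{est}
Let $3/2<p<2$ in the case of discs and $1<p<2$ in the case of the torus. Assume \eqref{tensor} and \eqref{kap}, and let $\tens^*$ be of class $C^1$ with bounded $\partial_{\dens}\tens^*$ for $\vth\ge\mu$. Let $\bu$ and $\vth\ge\mu$ solve \eqref{sys} in $Q_1$. Suppose that on $Q_1$
\begin{gather}
\nabla\bu\in L^\infty(L^2),\qquad \nabla^2\bu\in L^2,\qquad \nabla\bu,\ \Theta,\ \dert\Theta,\ \nabla^2\Theta\in L^q\quad\text{for all }q<\infty,\label{qual}\\
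\|\bu\|_{L^\infty(L^2)}+\|\nabla\bu\|_p+\|\bff\|_{p'}+\|\vth\|_{L^\infty(L^1)}+\|\vth\|_{3/2}+\sup_{k\ge\mu}\frac1k\int_{\{\vth\le k\}}|\nabla\vth|^2\le M.\label{quant}
\end{gather}
Then
\begin{equation}\label{mainest}
\essup_{t_0<t<T}\int_{\Omega_0}\Big(|\nabla\bu|^2+\frac{|\nabla\vth|^2}{\vth}\Big)+\int_{Q_0}\big(\Lambda^{p-2}|\nabla^2\bu|^2+\Lambda^{p+2}\big)\le C,
\end{equation}
where $C$ depends only on $M$, $p$, $\mu$, $\underline\nu$, $\overline\nu$, $\kappa$ and the geometry of $Q_1$.
\end{thm}

Theorem~\ref{main} carries every assertion of \cite[Theorem~1.1]{BKW} about the temperature and the entropy over to $p<2$. In the periodic case the range of $p$ is complete. The hypotheses are stronger than in \cite{BKW} in three respects: $\tens^*$ satisfies \eqref{tensor} instead of being merely monotone, $\bff$ is a function, and $\kappa$ obeys the second condition in \eqref{kap}. In case (D) we do not claim that the kinetic energy balance holds up to the wall. We show instead that any heat concentrating there is absorbed by the boundary. The no-slip problem with $1<p\le3/2$ remains open. The restriction $p>3/2$ is used only in \eqref{cubic}, to bound the enstrophy carried into a disc.

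The idea of Theorem~\ref{est} is the following. In the plane, convection does not produce enstrophy, but the dependence of the stress on $\vth$ does, through the term $\Lambda^p|\nabla\eta|^2$. This term scales like the dissipation of enstrophy and has no small coefficient. The Fisher information of $\vth$ reduces it to $\Lambda^{2p}/\vth$. Since $p<2$, the effective viscosity is small where the shear is large. A large shear on a disc of radius $r$ therefore survives for a time $Ar^2$ with $A\gg1$, unless convection removes it. The planar heat kernel decays like $1/t$, so the shear heats the disc to $r^2\Lambda^p\log A$. The factor $1/\log A$ is the missing small coefficient.

\subsection{State of the art}
Weak solutions satisfying \eqref{i2} with equality were constructed by Consiglieri \cite{Co} for exponents at which the velocity is an admissible test function. In that range the entropy equality is due to Abbatiello, Bul\'{\i}\v{c}ek and Kaplick\'y \cite{ABK22} (three dimensions, $p\ge11/5$). The closest result to ours is that of Bul\'{\i}\v{c}ek, Kaplick\'y and Wintrov\'a \cite{BKW}, who proved the entropy equality and the continuity of $\vth$ in $L^1$ in two dimensions for $p\ge2$.

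For smaller exponents, the existence theory replaces \eqref{i2} or \eqref{i3} by an inequality and adds a form of the total energy balance. See \cite{BFM,BMR,ABL}, and \cite{BU} for planar shear-thinning fluids with Navier slip. The recent paper \cite{ABK26} treats Dirichlet conditions in three dimensions for $p>6/5$, with an entropy inequality and without time continuity of the temperature. We know of no earlier large-data result that gives \eqref{ieb} or $\vth\in C([0,T];L^1)$ for $p<2$ under hypotheses like \eqref{tensor}.

The enstrophy estimate for isothermal planar periodic flows with $p>1$ is classical \cite{MNRR}. Regularity of periodic heat-conducting flows, under structural conditions on the stress, was proved in \cite{BKM,BMS}. Bies and Cie\'slak \cite{BC} added the Fisher information of the temperature to a higher-order mechanical energy in thermoelasticity, and we use the same device. Identity \eqref{bochner} comes from the gradient-flow theory of nonlinear diffusion \cite{Ot}, and the second condition in \eqref{kap} is a strict form, at infinity, of McCann's condition \cite{Mc}. The pointwise choice of a radius in Section~\ref{s:key} follows Hedberg \cite{He}. Our treatment of the initial temperature adapts an argument of \cite{BKW}.

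\section{Proof of the existence of a solution with continuous temperature -- Theorem~\ref{main}}

In this section we use Theorem~\ref{est}. Its proof in Section~\ref{s:est} is independent of what is done here.

\subsection{Approximations}
Let $d(x):=\operatorname{dist}(x,\partial\Omega)$, with $d\equiv\infty$ in case (P). For $n\in\mathbb N$ put
\[
\bff^n:=\bff\one_{\{|\bff|\le n\}},\qquad \vth_0^n:=\min\{\vth_0,\mu+n\},\qquad G_n:=\{t>1/n,\ d>1/n\}.
\]
Mollify $\tens^*$ in $\dens$ at scale $1/n$ and subtract the value at $\dens=\boldsymbol0$. The resulting maps $\tens^*_n$ are of class $C^1$, have bounded $\dens$-derivatives for $\vth\ge\mu$, satisfy \eqref{tensor} with constants independent of $n$, and converge to $\tens^*$ locally uniformly. We solve
\begin{equation}\label{app}
\begin{aligned}
\dert\bu+\bb\cdot\nabla\bu-\tfrac1n\Delta\bu-\diver\tens+\nabla\pi&=\bff^n,\qquad \diver\bu=0,\\
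\dert\vth+\bb\cdot\nabla\vth-\diver(\kappa(\bar\vth)\nabla\vth)&=g:=\one_{G_n}\tens:D\bu,\\
\tens=\tens_n^*(\bar\vth,D\bu),\qquad \bb&=\lambda\bar\bu,\qquad\lambda(t)=\min\{1,n/\|\bar\bu(t)\|_{2p}\},
\end{aligned}
\end{equation}
with $(\bar\bu,\bar\vth)=(\bu,\vth)$, initial values $\bu_0,\vth_0^n$ and the boundary conditions of (D) or (P).

First regard $(\bar\bu,\bar\vth)$ as a given element of $L^2(0,T;L^{2p}\cap L^2_{0,\diver})\times L^2(Q)$ with $\bar\vth\ge\mu$. Since $\|\bb\|_{L^\infty(L^{2p})}\le n$ and $2p>2$, the transport term is a bounded skew form on $W^{1,2}_0$. Monotone operator theory gives a unique $\bu\in L^2(0,T;W^{1,2}_{0,\diver})$ with $\dert\bu$ in the dual space. Its vorticity solves
\begin{equation}\label{appvort}
\dert\omega-\tfrac1n\Delta\omega=\curl\diver\tens+\curl(\bff^n-\bb\cdot\nabla\bu).
\end{equation}
Suppose that $\nabla\bu\in L^q_\loc$ with $q\ge2$. Then $\tens\in L^{q/(p-1)}_\loc$, and locally $\bb\cdot\nabla\bu\in L^q(L^\sigma)$ with $1/\sigma=1/q+1/(2p)$. Maximal regularity and Young's inequality for the gradient of the heat kernel give $\omega\in L^{\tilde q}_\loc$ whenever
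\[
\frac1{\tilde q}>\max\Big\{\frac{p-1}q,\ \frac1q-\frac1{4p'}\Big\}.
\]
As $\Delta\bu=\nabla^\perp\omega$ and $\bu\in L^\infty(L^2)$, also $\nabla\bu\in L^{\tilde q}_\loc$. Because $p-1<1$, iteration bounds $\nabla\bu$ in $L^q_\loc$, and hence $g$ in $L^q(Q)$, for every $q<\infty$. The linear equation for $\vth$ thus has a unique solution with $\vth-\htet\in L^2(0,T;W^{1,2}_0)$, and $\vth\ge\mu$ because $g\ge0$.

All these bounds are independent of $(\bar\bu,\bar\vth)$. By the Aubin--Lions lemma, the map $(\bar\bu,\bar\vth)\mapsto(\bu,\vth)$ has relatively compact range. It is also continuous. Indeed, for two inputs monotonicity gives
\[
\tfrac1n\|\nabla(\bu_1-\bu_2)\|_{L^2(Q)}\le\big\||\bb_1-\bb_2||\bu_2|\big\|_{L^2(Q)}+\|\tens_n^*(\bar\vth_1,D\bu_2)-\tens_n^*(\bar\vth_2,D\bu_2)\|_{L^2(Q)} .
\]
The right-hand side tends to zero, by dominated convergence, as the first input tends to the second. The temperatures then converge by compactness and uniqueness. Schauder's theorem yields a fixed point.

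We check that the fixed point satisfies \eqref{qual} locally. By \cite[Chapter~III]{LSU}, $\vth$ is locally H\"older continuous. So $\kappa(\vth)$ is continuous, and $L^q$ theory gives $\nabla\vth\in L^q_\loc$ for all $q<\infty$. Hence $\dert\vth-\Delta\Theta\in L^q_\loc$. Test the Steklov average of this equation with $\zeta^2\dert\Theta_h$, where $\zeta$ is a cut-off function. Since $\overline\kappa\,\dert\vth_h\,\dert\Theta_h\ge|\dert\Theta_h|^2$, we get $\dert\Theta\in L^2_\loc$ and then $\nabla^2\Theta\in L^2_\loc$. Now $\dert\Theta-\kappa(\vth)\Delta\Theta\in L^q_\loc$, and $L^q$ theory for nondivergence equations gives the regularity of $\Theta$ in \eqref{qual}.

For the velocity, write locally $\pi=\pi_0+\dert\pi_1$, where $\pi_0\in L^2$ and $\pi_1\in L^\infty(L^2)$ is harmonic in $x$; see \cite{Wo}. Let $\delta_h$ be a spatial difference quotient, and test the equation for $\bu+\nabla\pi_1$ with $-\delta_{-h}(\zeta^2\delta_h(\bu+\nabla\pi_1))$. By monotonicity, $\delta_h\tens:\delta_hD\bu\ge-C\Lambda^{p-1}|\delta_h\vth||\delta_hD\bu|$, and $\Lambda^{p-1}\delta_h\vth$ is bounded in $L^2_\loc$. The terms containing $\pi_0$, $\pi_1$ or derivatives of $\zeta$ are bounded by $C(1+\|\zeta\nabla\delta_h\bu\|_{L^2(Q)})$. The Newtonian term therefore gives $\nabla^2\bu\in L^2_\loc$. By \eqref{appvort}, $\omega$ is locally continuous in time with values in $L^2$, and so $\nabla\bu\in L^\infty(L^2)$ locally.

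\subsection{Uniform estimates}
Denote the solution just constructed by $\bu^n,\vth^n$, and likewise write $\tens^n,\bb^n,\lambda^n,g^n$. The energy identity
\begin{equation}\label{en}
\frac12\|\bu^n(t)\|_2^2+\int_0^t\!\!\int_\Omega\Big(\tens^n:D\bu^n+\frac1n|\nabla\bu^n|^2\Big)=\frac12\|\bu_0\|_2^2+\int_0^t\!\!\int_\Omega\bff^n\cdot\bu^n,
\end{equation}
Korn's inequality and interpolation bound $\bu^n$ in $L^\infty(L^2)\cap L^p(W^{1,p})\cap L^{2p}(Q)$, $\tens^n$ in $L^{p'}(Q)$ and $g^n$ in $L^1(Q)$. Next, test the temperature equation with $\cT_k(\vth^n-\htet)$. The transport term equals $\int\bb^n\cdot\nabla\htet\,\cT_k(\vth^n-\htet)$, which is at most $Ck$ in absolute value. Since $\htet$ is bounded, we obtain
\[
\|\vth^n\|_{L^\infty(L^1)}\le C,\qquad \int_{\{\vth^n\le k\}}|\nabla\vth^n|^2\le Ck\quad\text{for }k\ge\mu .
\]
Summing over dyadic levels bounds $(\vth^n)^\alpha$ for $\alpha<1/2$, and $\log\vth^n$, in $L^2(W^{1,2})$. The usual interpolation \cite{BG} then bounds $\vth^n$ in $L^r(Q)$ for $r<2$ and $\vth^n-\htet$ in $L^s(W^{1,s}_0)$ for $s<4/3$.

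Any cylinder $Q_1$ with $\Omega_1\Subset\Omega$ lies in $G_n$ for large $n$. Theorem~\ref{est} therefore applies, and \eqref{mainest} holds uniformly in large $n$. In particular, $\nabla^2\bu^n$ is bounded in $L^p_\loc$, both $\bu^n$ and $\vth^n$ are locally bounded in $L^\infty(L^4)$, and $g^n$ is bounded in $L^{1+2/p}_\loc$. As $1+2/p>2$, the estimates of \cite[Chapter~III, Sections~8 and~10]{LSU} bound $\vth^n$ in a H\"older space on each compact subset of $(0,T]\times\Omega$.

\subsection{Limit passage \texorpdfstring{$n\to\infty$}{n}}
The derivatives $\dert\bu^n$ are bounded in $L^2(0,T;(W^{3,2}_0\cap L^2_{0,\diver})^*)$. Hence, for a subsequence,
\begin{align*}
\bu^n&\to\bu&&\text{in }C_{\rm weak}([0,T];L^2)\text{ and in }L^q(Q),\ q<2p,\\
\vth^n&\to\vth&&\text{locally uniformly in }(0,T]\times\Omega\text{ and in }L^r(Q),\ r<2,
\end{align*}
and the limits inherit the bounds above. Interpolation with the bound on $\nabla^2\bu^n$ gives $\nabla\bu^n\to\nabla\bu$ in $L^p_\loc$, and we may assume convergence almost everywhere. Thus $\tens^n\rightharpoonup\tens=\tens^*(\vth,D\bu)$ in $L^{p'}(Q)$, and $g^n\to g:=\tens:D\bu$ in $L^1_\loc$. Also $|\{\lambda^n<1\}|\le Cn^{-2p}$, so $\bb^n\to\bu$ in $L^q(Q)$ for $q<2p$. This proves \eqref{me}.

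By \eqref{en}, for every $t$,
\[
0\le\limsup_{n\to\infty}\int_0^t\!\!\int_\Omega g^n\le\frac12\big(\|\bu_0\|_2^2-\|\bu(t)\|_2^2\big)+\int_0^t\!\!\int_\Omega\bff\cdot\bu .
\]
Since $\bu(t)\rightharpoonup\bu_0$, the upper limit of the right-hand side as $t\to0_+$ is nonpositive. So the right-hand side tends to zero. Consequently $\bu(t)\to\bu_0$ in $L^2(\Omega)$, and
\begin{equation}\label{gconv}
g^n\to g\quad\text{in }L^1((0,T)\times U)\text{ for every }U\Subset\Omega .
\end{equation}
We can now pass to the limit in the temperature equation, which gives \eqref{ieb}. Weak continuity and the local bound in $L^\infty(W^{1,2})$ give $\bu\in C([0,T];L^2(U))$.

\subsection{Heat produced at the boundary}
Let $L_n:=\dert+\bb^n\cdot\nabla-\diver(\kappa(\vth^n)\nabla\,\cdot\,)$, and let $z^n\ge0$ solve $L_nz^n=(g^n-g)_+$ with zero initial and boundary values. We claim that
\begin{equation}\label{zn}
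z^n\to0\quad\text{in }L^1(Q).
\end{equation}
Let $\varphi^n$ solve the adjoint problem $L_n^*\varphi^n=1$ with zero final and boundary values. Then $0\le\varphi^n\le T-t$ and
\begin{equation}\label{dual}
\int_Qz^n=\int_Q(g^n-g)_+\varphi^n .
\end{equation}
In case (P) the claim follows from \eqref{gconv}. In case (D) put $m(\sigma):=\sup_n\essup_{\{d\le\sigma\}}\varphi^n$. Extend $\bb^n$ by zero and $\kappa(\vth^n)$ by $\underline\kappa$ outside $\Omega$, and let $\Gamma$ be the corresponding fundamental solution. If $t+\sigma^2\ge T$, then $\varphi^n(t,\cdot)\le\sigma^2$. Otherwise, comparison with a solution in the whole plane gives
\[
\varphi^n(t,x)\le\sigma^2+\int_\Omega\Gamma(t+\sigma^2,y;t,x)\,\varphi^n(t+\sigma^2,y)\,\mathrm dy .
\]
If $d(x)\le\sigma$ and $\sigma$ is small, then $|B_{2\sigma}(x)\setminus\Omega|\ge c\sigma^2$, because $\Omega$ is Lipschitz. By \eqref{gauss}, the kernel has mass at most $1-c$ in $\Omega$ and mass at most $Ce^{-c/\sigma}$ outside $B_{\sqrt\sigma}(x)$, uniformly in $n$. Hence
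\[
m(\sigma)\le\sigma^2+(1-c)\,m(\sigma+\sqrt\sigma)+CTe^{-c/\sigma}.
\]
Letting $\sigma\to0_+$ shows that $m(0_+)=0$. By \eqref{gconv} and \eqref{dual}, $\limsup_n\int_Qz^n\le Cm(\sigma)$ for every $\sigma>0$. This proves \eqref{zn}.

\subsection{Continuity}
The function $y^n:=\vth^n-z^n$ has the same initial and boundary values as $\vth^n$, and $L_ny^n=\min\{g^n,g\}\le g$. For $k\ge\|\htet\|_\infty$ we test with $\sigma^{-1}\cT_\sigma((y^n-k-kt)_+)$ and let $\sigma\to0_+$. Then we let $n\to\infty$, using \eqref{zn}. The result is
\[
\int_\Omega(\vth(t)-k-kt)_+\le\int_\Omega(\vth_0-k)_++\int_Q(g-k)_+
\]
for almost all $t$. Since $\vth$ is continuous in $(0,T]\times\Omega$, Fatou's lemma extends this to all $t\in(0,T]$. The right-hand side tends to zero as $k\to\infty$, so the family $\{\vth(t)\}_{0<t\le T}$ is uniformly integrable. Vitali's theorem gives $\vth\in C((0,T];L^1(\Omega))$.

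By \eqref{ieb} and uniform integrability, $\vth(t)\rightharpoonup\vth_0$ in $L^1(\Omega)$ as $t\to0_+$. Let $0\le\varphi\in C_0^\infty(\Omega)$. Test the equation for $\vth^n$ with $\varphi/\vth^n$, drop the nonnegative entropy production and let $n\to\infty$. This gives $\int_\Omega\varphi\log\vth(t)\ge\int_\Omega\varphi\log\vth_0-C(\varphi)\sqrt t$. Since $\varphi/\vth_0$ is bounded, we conclude that
\[
\limsup_{t\to0_+}\int_\Omega\varphi\Big(\frac{\vth(t)}{\vth_0}-1-\log\frac{\vth(t)}{\vth_0}\Big)\le0 .
\]
Thus $\vth(t)\to\vth_0$ in measure, and by Vitali's theorem in $L^1(\Omega)$. We have proved $\vth\in C([0,T];L^1(\Omega))$. The inequality $|\log\vth_1-\log\vth_2|^q\le C(q,\mu)|\vth_1-\vth_2|$ for $\vth_1,\vth_2\ge\mu$ gives $\eta\in C([0,T];L^q(\Omega))$.

\subsection{Entropy and total energy equalities}
Locally in $(0,T]\times\Omega$, the temperature is bounded, $\vth\in L^2(W^{1,2})$ and $\dert\vth\in L^2(W^{-1,2})$. So $\varphi/\vth$ is an admissible test function in \eqref{i2}, and \eqref{ee} holds for $\varphi$ vanishing near $t=0$. All terms of \eqref{ee} are integrable over $Q$, and $\eta(t)\to\log\vth_0$ in $L^1(\Omega)$. A cut-off in time therefore removes the restriction on $\varphi$.

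In case (P), for every $t_0>0$ we have $\bu\in L^\infty(t_0,T;W^{1,2})$ and $\tens,\bu\otimes\bu\in L^2((t_0,T)\times\Omega)$. We may thus test \eqref{i1} with $\bu$ on $(t_0,t)$. Let $t_0\to0_+$ and add \eqref{ieb} with test functions depending only on time. This gives \eqref{te} and completes the proof of Theorem~\ref{main}.\qed

\section{Proof of the interior estimate -- Theorem~\ref{est}}\label{s:est}

\subsection{The functional}
By \eqref{kap} there are $a\ge0$ and $c_*\in(0,1]$ such that
\begin{equation}\label{mccann}
2(\sigma+a)\kappa(\sigma)\ge(1+c_*)K(\sigma)\qquad\text{for all }\sigma\ge\mu .
\end{equation}
Put $\rho:=\vth+a$, $\bxi:=\nabla\Theta/\rho$ and $g:=\tens:D\bu$. The functions $\vth$, $\rho$, $\Theta$ are comparable, and so are $|\bxi|$ and $|\nabla\eta|$. Moreover $0\le g\le C\Lambda^p$ and $g\ge c\Lambda^p-C$.

Let $\gamma\in(0,1]$ be a parameter, to be fixed at the very end. Constants $c,C,C_i$ depend only on the quantities listed in the theorem, and any further dependence is shown by a subscript. With $Q_s(t):=Q_s\cap\{\tau<t\}$, define
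\begin{align*}
\cE_s(t):=1&+\essup_{(1-s/2)t_0<\tau<t}\int_{\Omega_s}\big(|\nabla\bu|^2+\gamma\vth|\bxi|^2\big)(\tau)\\
&+\int_{Q_s(t)}\Big((\Lambda^{p-2}+\eps)|\nabla^2\bu|^2+\gamma\vth\big(|\nabla\bxi|^2+|\bxi|^4\big)+\frac{\Lambda^{2p}}{\gamma\vth}\Big),
\end{align*}
and $\cE_s(t):=1$ if $Q_s(t)$ is empty. This quantity is finite by \eqref{qual}, and it is nondecreasing in $s$ and $t$.

Until \eqref{step} we fix $0\le s<s'\le1$ and $0\le t_1<t_2\le T$, and abbreviate
\[
\ell:=s'-s,\qquad E:=\cE_{s'}(t_2),\qquad \Omega':=\Omega_{s'},\qquad Q':=Q_{s'}(t_2),\qquad Q'':=Q_{s+\ell/2}(t_2).
\]
A subscript $J$ restricts a cylinder to the times in $J:=(t_1,t_2)$. We assume that
\begin{equation}\label{small}
\int_{Q'_J}\Lambda^p\le\delta,\qquad \gamma\int_{Q'_J}\vth|\bxi|^2\le\delta_0,
\end{equation}
where $\delta,\delta_0\in(0,1)$ will be chosen later.

The embedding $W^{1,1}\hookrightarrow L^2$, applied to $\Lambda^{(p+2)/2}$, gives
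\[
\int_{\Omega'}\Lambda^{p+2}\le C\int_{\Omega'}\Lambda^2\int_{\Omega'}\big(\Lambda^{p-2}|\nabla^2\bu|^2+\Lambda^p\big).
\]
Hence $\int_{Q'}\Lambda^{p+2}\le CE^2$. We interpolate with the $L^p$ bounds in \eqref{quant} and \eqref{small}, and use the inequalities of Korn and Ladyzhenskaya. For $p\le q\le p+2$ this yields
\begin{equation}\label{interp}
\int_{Q'}\big(\Lambda^q+|\nabla\bu|^q\big)\le CE^{q-p},\qquad \int_{Q'_J}\Lambda^{2p}\le C\delta^{1-\frac p2}E^p,\qquad \int_{Q'}|\bu|^4\le CE^{2-p}.
\end{equation}
H\"older's inequality also gives
\begin{equation}\label{interp2}
\|\nabla^2\bu\|_{L^p(Q')}\le CE^{1/2},\qquad \int_{Q'}\Lambda^p|\bxi|^2\le E .
\end{equation}

\subsection{A lower bound for the temperature}
We claim that there is $c_0\in(0,1)$ such that, whenever $(t,x)\in Q''$, $A\ge4$ and $Ar^2\le c_0\ell^2$,
\begin{equation}\label{lower}
\vth(t,x)\ge c\int_{t-Ar^2}^{t-r^2}\frac1{t-\tau}\int_{B_r(x)}g(\tau,y)\,\mathrm dy\,\mathrm d\tau .
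\end{equation}
Take $r_0:=c_1\ell$ with $c_1$ so small that $(t-r_0^2,t)\times B_{2r_0}(x)\subset Q_{s+2\ell/3}$ for all $(t,x)\in Q''$. On the torus we also require this disc to be embedded. Let $c_0\le c_1^2$, so that $r\le r_0/2$. Cut off the mean-free stream function of $\bb$ on $B_{2r_0}(x)$. This gives a solenoidal field on $\rr^2$ that equals $\bb$ on $B_{r_0}(x)$ and, by Poincar\'e's inequality, has norm at most $CM$ in $L^\infty(L^2)$. Extend $\kappa(\vth)$ by $\underline\kappa$ outside $B_{r_0}(x)$.

Let $z$ solve the resulting equation in the plane, with zero value at time $t-Ar^2$ and source $g\one_{\mathcal C}$, where $\mathcal C:=(t-Ar^2,t-r^2)\times B_r(x)$. The upper bound in \eqref{gauss} gives $z\le Cr_0^{-2}\int_{\mathcal C}g$ on $\partial B_{r_0}(x)$. Since $\vth$ and $g$ are nonnegative, the comparison principle in $B_{r_0}(x)$ and the lower bound in \eqref{gauss} yield
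\[
\vth(t,x)\ge z(t,x)-\frac C{r_0^2}\int_{\mathcal C}g\ge\int_{\mathcal C}\Big(\frac{c}{t-\tau}-\frac C{r_0^2}\Big)g .
\]
As $t-\tau\le c_0\ell^2$ on $\mathcal C$, this proves \eqref{lower} if $c_0$ is small.

\subsection{Persistence of large shear}\label{s:key}
Let $\alpha:=(2-p)(p-1)/(4p)>0$. In this subsection we prove that, for every $A\ge4$,
\begin{equation}\label{key}
Z:=\int_{Q''_J}\frac{\Lambda^{2p}}{\vth}\le C\Big(\frac1{\log A}+A\delta^\alpha\Big)E+C_A\ell^{-6p}.
\end{equation}

Split $\tens=\tens_1+\tens_2$, where $\tens_1$ is $\tens$ multiplied by a smooth function of $|D\bu|$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. By \eqref{tensor},
\[
|\tens_1|\le C,\qquad |\nabla\tens_2|\le C\big(\Lambda^{p-2}|\nabla^2\bu|+\Lambda^{p-1}|\bxi|\big).
\]
Since $p<2$, it follows from \eqref{interp2} that $\bF:=\diver\tens_2+\eps\Delta\bu+\bff$ satisfies $\int_{Q'}|\bF|^2\le CE$.

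Choose $\chi\in C_0^\infty(\Omega')$ with $\chi=1$ on $\Omega_{s+3\ell/4}$ and $|\nabla^j\chi|\le C\ell^{-j}$. On the torus take $\chi\equiv1$. Because $\bb=\lambda(t)\bu$, the curl of the convective term is $\bb\cdot\nabla\omega$. Thus
\begin{equation}\label{vort}
\dert(\chi\omega)=\curl(\chi\bF)-\bF\cdot\nabla^\perp\chi-\chi\bb\cdot\nabla\omega+\chi\curl\diver\tens_1 .
\end{equation}
Let $\cR:=D\nabla^\perp\Delta^{-1}$, a matrix of Calder\'on--Zygmund operators on $\rr^2$ or $\mathbb T^2$. The difference $D(\chi\bu)-\cR(\chi\omega)$ is a singular integral of $\bu\otimes\nabla\chi$, whose support has distance at least $c\ell$ from $\Omega_{s+2\ell/3}$. Therefore
\begin{equation}\label{biot}
|D\bu-\cR(\chi\omega)|\le C\ell^{-3}\qquad\text{in }Q_{s+2\ell/3}.
\end{equation}

Let $\cM$ be the Hardy--Littlewood maximal operator in $x$ followed by the one in $t$, functions being extended by zero outside the time interval of $Q'$. It is bounded on $L^q$ for $q>1$, and it dominates the spatial maximal function almost everywhere. Define
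\begin{gather*}
m_1:=\cM\big(\one_{Q'}\Lambda^{\frac{p-2}2}\nabla^2\bu\big),\qquad m_2:=\cM\cR(\chi\bF)+\ell\,\cM\cR(\bF\cdot\nabla^\perp\chi),\qquad m_3:=\cM\cR(\chi\bb\cdot\nabla\omega).
\end{gather*}
Then $\|m_1\|_2^2+\|m_2\|_2^2\le CE$. Since $\frac{p+1}{2p}=\frac14+\frac{2-p}{4p}+\frac12$, \eqref{interp} gives
\[
\|m_3\|_{\frac{2p}{p+1}}\le C\|\bu\|_{L^4(Q')}\|\Lambda\|_{L^{2p}(Q')}^{\frac{2-p}2}\big\|\Lambda^{\frac{p-2}2}\nabla^2\bu\big\|_{L^2(Q')}\le CE^{\frac{3-p}2},
\]
and consequently
\begin{equation}\label{m3}
\int_{Q'_J}\Lambda^{p-1}m_3\le\|\Lambda\|_{L^{2p}(Q'_J)}^{p-1}\|m_3\|_{\frac{2p}{p+1}}\le C\delta^\alpha E .
\end{equation}

Fix $(t,x)\in Q''$ outside a null set. Up to \eqref{pointwise}, the functions $\Lambda$ and $m_i$ are evaluated at this point. Let $Ar^2\le c_0\ell^2$, and let $\phi_r$ be a standard spatial mollifier supported in $B_r$.

We first bound the variation of the shear in time. Apply $\phi_r*\cR$ to \eqref{vort}, evaluate at $x$, and integrate from $\tau\in(t-Ar^2,t)$ to $t$. The first two terms contribute at most $CArm_2$, and the third at most $CAr^2m_3$. In the last term we move both derivatives onto $\chi\,(\cR\phi_r)(x-\cdot)$. Since $|\nabla^j\cR\phi_r(y)|\le C(r+|y|)^{-2-j}$ and $|\tens_1|\le C$, it contributes at most $CAr^2(r^{-2}+\ell^{-4})$. Together with \eqref{biot}, this gives for almost all such $\tau$
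\begin{equation}\label{timevar}
|(\phi_r*D\bu)(\tau,x)-(\phi_r*D\bu)(t,x)|\le C\big(\ell^{-3}+A+Arm_2+Ar^2m_3\big).
\end{equation}

Next we bound the variation in space. Put $\vens(\dens):=(1+|\dens|^2)^{(p-2)/4}\dens$. The Sobolev--Poincar\'e inequality, summed over dyadic radii, gives
\[
\Big(\fint_{B_r(x)}|\vens(D\bu(t,y))-\vens(D\bu(t,x))|^2\,\mathrm dy\Big)^{1/2}\le Crm_1 .
\]
We use the standard inequality $|\vens(\dens')-\vens(\dens)|\ge c(1+|\dens|+|\dens'|)^{(p-2)/2}|\dens'-\dens|$. Distinguishing whether or not $|\dens'-\dens|\le1+|\dens|$, we obtain
\[
|\dens'-\dens|\le C(1+|\dens|)^{1-\frac p2}|\vens(\dens')-\vens(\dens)|+C|\vens(\dens')-\vens(\dens)|^{\frac2p}.
\]
As $2/p<2$, averaging yields
\begin{equation}\label{spacevar}
|(\phi_r*D\bu)(t,x)-D\bu(t,x)|\le C\Lambda^{1-\frac p2}rm_1+C(rm_1)^{\frac2p}.
\end{equation}

Now suppose that $\Lambda\ge\Lambda_0:=C_1(\ell^{-3}+A^{2/(2-p)})$, and choose $r$ by
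\[
r^{-2}:=C_1\big(\Lambda^{-p}m_1^2+A^2\Lambda^{-2}m_2^2+A\Lambda^{-1}m_3+A\ell^{-2}\big).
\]
If $C_1$ is large, independently of $A$, then $Ar^2\le c_0\ell^2$, $|D\bu(t,x)|\ge3\Lambda/4$, and the right-hand sides of \eqref{timevar} and \eqref{spacevar} are each at most $\Lambda/8$. Hence $|(\phi_r*D\bu)(\tau,x)|\ge\Lambda/2$ for almost all $\tau\in(t-Ar^2,t)$. For large $C_1$, Jensen's inequality then gives $\int_{B_r(x)}g(\tau,\cdot)\ge cr^2\Lambda^p$. By \eqref{lower},
\[
\vth(t,x)\ge c\,r^2\Lambda^p\log A .
\]
Since $A^2\Lambda^{p-2}\le1$, we arrive at
\begin{equation}\label{pointwise}
\frac{\Lambda^{2p}}{\vth}\le\frac{C\Lambda^p}{r^2\log A}\le\frac C{\log A}\big(m_1^2+m_2^2+A\Lambda^{p-1}m_3+A\ell^{-2}\Lambda^p\big).
\end{equation}
Where $\Lambda<\Lambda_0$, we simply use $\Lambda^{2p}/\vth\le\Lambda_0^{2p}/\mu$. Integrating over $Q''_J$ and using \eqref{m3}, we obtain \eqref{key}.

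\subsection{The enstrophy}
Let $\psi:=\zeta^2$, where $\zeta$ is a standard cut-off function that equals $1$ on $Q_s$ and vanishes near the parabolic boundary of $Q_{s+\ell/2}$ and outside this cylinder. On the torus $\zeta$ depends only on time. Put $\tilde\tens:=\tens+2\eps D\bu$. By \eqref{qual}, $\nabla\tilde\tens\in L^2$, and the vorticity equation may be tested with $\psi\omega$:
\[
\frac12\ddt\int\psi\omega^2+\int(\diver\tilde\tens+\bff)\cdot\nabla^\perp(\psi\omega)=\frac12\int\omega^2(\dert\psi+\bb\cdot\nabla\psi).
\]
Use $\nabla^\perp\omega=\Delta\bu$ and integrate by parts, leaving $\tilde\tens$ undifferentiated in all terms that contain derivatives of $\psi$. With summation over $k$,
\begin{equation}\label{ens0}
\frac12\ddt\int\psi\omega^2+\int\psi\,\partial_k\tilde\tens:\partial_kD\bu\le\frac C{\ell^2}\int_{\Omega'}\Big(\omega^2+(|\tilde\tens|+|\bff|)(|\nabla^2\bu|+|\omega|)\Big)+\int|\nabla\psi||\bu|\omega^2 .
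\end{equation}
By \eqref{interp} and \eqref{interp2},
\[
\int_{Q'}\big(\omega^2+(|\tilde\tens|+|\bff|)|\omega|\big)\le CE^{2-p},\qquad \int_{Q'}(|\tilde\tens|+|\bff|)|\nabla^2\bu|\le CE^{\frac12}+CE^{\frac{3-p}2}.
\]
The last term of \eqref{ens0} vanishes on the torus. On discs,
\begin{equation}\label{cubic}
\int_{Q'}|\bu|\omega^2\le\|\bu\|_{L^4(Q')}\|\omega\|_{L^{8/3}(Q')}^2\le CE^{\frac{2-p}4+\frac34(\frac83-p)}=CE^{\frac52-p},
\end{equation}
and the exponent is less than one because $p>3/2$. In both cases we can thus fix $\beta=\beta(p)\in[3/4,1)$ such that the time integral of the right-hand side of \eqref{ens0} is at most $C\ell^{-2}E^\beta$.

On the left-hand side, \eqref{tensor} and Young's inequality give
\[
\partial_k\tilde\tens:\partial_kD\bu\ge c(\Lambda^{p-2}+\eps)|\nabla^2\bu|^2-C\Lambda^p|\bxi|^2,
\]
and the Cauchy--Schwarz inequality gives $\int_{Q''_J}\Lambda^p|\bxi|^2\le(ZE/\gamma)^{1/2}$. Finally,
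\[
\|\nabla(\zeta\bu)\|_2^2=\|\curl(\zeta\bu)\|_2^2+\|\diver(\zeta\bu)\|_2^2\le2\int\psi\omega^2+C\ell^{-2}.
\]
Integration of \eqref{ens0} from $t_1$ therefore yields
\begin{equation}\label{ens}
\essup_J\|\nabla(\zeta\bu)\|_2^2+\int_{Q'_J}\psi(\Lambda^{p-2}+\eps)|\nabla^2\bu|^2\le C\cE_{s'}(t_1)+C(ZE/\gamma)^{1/2}+C\ell^{-2}E^\beta .
\end{equation}

\subsection{The Fisher information}
A dot denotes $\dert+\bb\cdot\nabla$, and $\kappa$ stands for $\kappa(\vth)$. Thus $\dot\rho=\Delta\Theta+g$ and $\dot\Theta=\kappa\dot\rho$. The function $P:=\rho|\bxi|^2/2=|\nabla\Theta|^2/(2\rho)$ satisfies $\dot P=\bxi\cdot\nabla\dot\Theta-\rho\,(D\bb)\bxi\cdot\bxi-\frac12|\bxi|^2\dot\rho$, and so
\begin{equation}\label{fish0}
\ddt\int\psi P+\int\psi\dot\rho\Big(\kappa\diver\bxi+\frac12|\bxi|^2\Big)=\int\dot\psi P-\int\psi\rho\,(D\bb)\bxi\cdot\bxi-\int\kappa\dot\rho\,\bxi\cdot\nabla\psi .
\end{equation}
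Put $\bX:=\bxi\diver\bxi-(\bxi\cdot\nabla)\bxi$. The field $\bxi$ is a gradient, so $\nabla\bxi$ is symmetric and $\diver\bX=(\diver\bxi)^2-|\nabla\bxi|^2$. Using $\kappa\Delta\Theta=\kappa\rho\diver\bxi+\nabla\Theta\cdot\bxi$, we find
\begin{equation}\label{bochner}
\begin{aligned}
\Delta\Theta\Big(\kappa\diver\bxi+\frac12|\bxi|^2\Big)&=\kappa\rho(\diver\bxi)^2+\nabla\Theta\cdot\bX+\frac12\diver(|\bxi|^2\nabla\Theta)\\
&=\Theta|\nabla\bxi|^2+(\kappa\rho-\Theta)(\diver\bxi)^2+\diver\Big(\Theta\bX+\frac12|\bxi|^2\nabla\Theta\Big).
\end{aligned}
\end{equation}
Identities \eqref{fish0} and \eqref{bochner}, the latter in the sense of distributions, hold for every smooth $\Theta\ge K(\mu)$ when $\rho$ and $\bxi$ are defined from $\Theta$. They contain no derivative of $\kappa$, and by mollification of $\Theta$ they hold under \eqref{qual}.

Since $(\diver\bxi)^2\le2|\nabla\bxi|^2$, condition \eqref{mccann} gives
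\[
\Theta|\nabla\bxi|^2+(\kappa\rho-\Theta)(\diver\bxi)^2\ge c_*\Theta|\nabla\bxi|^2 .
\]
Moreover, integrating $\diver(\Theta|\bxi|^2\bxi)=\rho|\bxi|^4+\Theta\diver(|\bxi|^2\bxi)$ against $\psi$ and using Young's inequality, we get
\[
\int\psi\vth|\bxi|^4\le C\int\psi\vth|\nabla\bxi|^2+\frac C\ell\int_{\Omega'}\vth|\bxi|^3 .
\]
Write $Y:=|\nabla\bxi|+|\bxi|^2$, so that $|\Delta\Theta|\le C\vth Y$. Altogether,
\begin{equation}\label{fish1}
\ddt\int\psi P+c\int\psi\vth Y^2\le C\int\psi\big(\Lambda^pY+|\nabla\bu|\vth|\bxi|^2\big)+\frac C\ell\int_{\Omega'}\Big((1+|\bu|)\vth|\bxi|^2+|\bxi|(\vth Y+\Lambda^p)\Big).
\end{equation}

Let $I:=\int_{\Omega'}\vth|\bxi|^2$ and $H:=\int_{\Omega'}\vth Y^2$. Then $I\le CH^{1/2}$ by \eqref{quant}. Over the time interval of $Q'$ we therefore have $\int H\le2E/\gamma$ and $\int I\le C(E/\gamma)^{1/2}$. The embedding $W^{1,1}\hookrightarrow L^2$ gives
\[
\big\|\vth|\bxi|^2\big\|_{L^2(\Omega')}\le C\int_{\Omega'}\vth|\bxi|(Y+|\bxi|)\le CI^{1/2}(1+H)^{1/2}.
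\]
By the Cauchy--Schwarz inequality, the time integral of the last term of \eqref{fish1} is thus at most $C_\gamma\ell^{-1}E^{3/4}$. In the same way, using \eqref{small},
\[
\gamma\int_{Q'_J}|\nabla\bu|\vth|\bxi|^2\le C\gamma E^{1/2}\Big(\frac{\delta_0}\gamma\Big)^{1/2}\Big(\frac E\gamma\Big)^{1/2}=C\delta_0^{1/2}E,\qquad \gamma\int_{Q''_J}\Lambda^pY\le C(ZE/\gamma)^{1/2}.
\]
We multiply \eqref{fish1} by $\gamma$ and integrate from $t_1$ to obtain
\begin{equation}\label{fish}
\gamma\essup_J\int\psi\vth|\bxi|^2+\gamma\int_{Q'_J}\psi\vth Y^2\le C\cE_{s'}(t_1)+C\delta_0^{1/2}E+C(ZE/\gamma)^{1/2}+C_\gamma\ell^{-1}E^{3/4}.
\end{equation}

\subsection{Iteration}
Add \eqref{ens}, \eqref{fish} and the inequality $Z/\gamma\le(ZE/\gamma)^{1/2}$, which holds because $Z/\gamma\le E$. The times before $t_1$ contribute at most $\cE_{s'}(t_1)$ to $\cE_s(t_2)$. Hence
\[
\cE_s(t_2)\le C_0\cE_{s'}(t_1)+C_0\delta_0^{1/2}E+C_0(ZE/\gamma)^{1/2}+C_\gamma\ell^{-2}E^\beta,
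\]
with $C_0\ge1$ independent of $\gamma$. Fix $\delta_0:=(32C_0)^{-2}$. Given $\gamma$, choose in \eqref{key} first $A$ large and then $\delta=\delta(\gamma)$ small, so that the third term is at most $E/16+C_\gamma\ell^{-6p}$. Apply Young's inequality to the last term. With $N:=\max\{6p,2/(1-\beta)\}$, we have shown that \eqref{small} implies
\begin{equation}\label{step}
\cE_s(t_2)\le C_0\cE_{s'}(t_1)+\tfrac18\cE_{s'}(t_2)+C_\gamma(s'-s)^{-N}.
\end{equation}

We now count how many intervals are needed for \eqref{small}. Fix $\bar s\in(0,1]$, and put $\bar E:=\cE_{\bar s}(T)$ and $L:=(\bar E/\gamma)^2$. By \eqref{quant}, each dyadic level set of $\vth$ contributes at most $C$ to $\int\vth|\bxi|^2$, and $\int_{\{\vth>L\}}\vth\le CL^{-1/2}$. Therefore
\[
\int_{Q_{\bar s}}\vth|\bxi|^2\le C(1+\log L)+CL^{-1/4}\Big(\int_{Q_{\bar s}}\vth|\bxi|^4\Big)^{1/2}\le C_\gamma+C\log\bar E .
\]
Also $\int_{Q_{\bar s}}\Lambda^p\le C$. Since $\delta_0$ does not depend on $\gamma$, there is a partition $0=\tau_0<\dots<\tau_k=T$ with
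\[
k\le C_\gamma+C\gamma\log\bar E
\]
such that \eqref{small} holds for each $J=(\tau_{j-1},\tau_j)$ and all $s'\le\bar s$.

Define the finite numbers $X_j:=\sup_{0\le s<\bar s}(\bar s-s)^N\cE_s(\tau_j)$, so that $X_0\le1$. Use \eqref{step} with $s':=s+(\bar s-s)/N$, for which $(\bar s-s)^N\le4(\bar s-s')^N$. This gives
\[
X_j\le4C_0X_{j-1}+\tfrac12X_j+C_\gamma .
\]
Consequently $X_k\le C_\gamma(8C_0)^k\le C_\gamma\bar E^{C_2\gamma}$, with $C_2$ independent of $\gamma$. We finally fix $\gamma$ such that $C_2\gamma\le1/2$. Then
\[
(\bar s-s)^N\cE_s(T)\le C\,\cE_{\bar s}(T)^{1/2}\qquad\text{for all }0\le s<\bar s\le1 .
\]
Taking $\bar s=(1+s)/2$, we see that the finite number $X:=\sup_{0\le s<1}(1-s)^{2N}\cE_s(T)$ satisfies $X\le CX^{1/2}$. Thus $\cE_{1/2}(T)\le C$. Together with the first bound in \eqref{interp} for $q=p+2$, which does not use \eqref{small}, this proves \eqref{mainest} and Theorem~\ref{est}.\qed

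\end{document}
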